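\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\RIP}{\mathsf{RIP}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\LWE}{\mathsf{LWE}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Hardness of Certifying the Restricted Isometry Property\\ from Noisy Parities and Worst-Case Lattice Decoding}
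\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random $M\times N$ matrix has the restricted isometry property (RIP) for sparsity $s$ of order $M/\log(N/M)$, but no efficient algorithm is known that certifies this for a given sample. The existing evidence against such an algorithm either concerns restricted models of computation, or assumes that planted clique or a similar dense subgraph problem is hard.

We derive this hardness from problems of a different kind. First, a polynomial-time certifier for $s\ge M/(\log(N/M))^{1+o(1)}$ would learn noisy parities of any constant size, and hence juntas, in a fixed polynomial time. This holds for every constant $\delta\in(0,1)$, every polynomially bounded aspect ratio $N/M\to\infty$, and every efficiently samplable entry distribution. Second, we give a reduction from a worst-case problem. A polynomial-time certifier for $s\gtrsim M/\log N$ with $N\ge M^{1+\Omega(1)}$ would solve bounded distance decoding with binary coefficients, on every $n$-dimensional lattice, in time $2^{n/(\log n)^{1-o(1)}}$. The best bound known for this problem is $2^{O(n/\log\log n)}$. The same two conclusions follow from certifying that $G(N,1/2)$ has no clique of size $(\log N)^{1+o(1)}$ and $O(\log N)$, respectively. The proofs rest on a pseudorandom binary matrix containing a constant submatrix far too large to occur in a random one.
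\end{abstract}

\section{Introduction}

\subsection{Restricted Isometry Property}

Many guarantees for recovering a sparse vector from few linear measurements assume the following condition of Cand\`es and Tao \cite{CT05}.

\begin{definition}
A matrix $X\in\RR^{M\times N}$ is $(s,\delta)$-$\RIP$ if
\[(1-\delta)\|x\|^2\le\|Xx\|^2\le(1+\delta)\|x\|^2\]
whenever $x\in\RR^N$ has at most $s$ nonzero entries.
\end{definition}

Throughout, fix $\delta\in(0,1)$ and an efficiently samplable distribution $\nu$ on $\RR$ with mean $0$ and variance $1$. Write
\[\Lambda=\log(N/M).\]
If $\nu$ is Gaussian or Rademacher and $A$ has i.i.d.\ entries from $\nu$, then $A/\sqrt M$ is $(s,\delta)$-$\RIP$ with high probability for $s$ up to a small multiple of $M/\Lambda$, and this order is optimal \cite{BDDW08}. Explicit constructions with $N/M\to\infty$ were first pushed past $s=\sqrt M$ by Bourgain et al.\ \cite{BDFKK11}, and K\"ummerle and Mixon \cite{KM26} recently reached $s=M^{2/3-o(1)}$. To obtain a matrix that is guaranteed to have the optimal order, one might hope to sample it and then check it.

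\begin{problem}[RIP certification]\label{prob:rip}
Given $A\in\RR^{M\times N}$, answer ``yes'' or ``no''. The answer must be ``no'' whenever $A/\sqrt M$ is not $(s,\delta)$-$\RIP$. It must be ``yes'' with probability at least $1/2$ when $A$ has i.i.d.\ entries from $\nu$.
\end{problem}

Deciding RIP for an arbitrary matrix is $\mathsf{NP}$-hard \cite{BDMS13,TP14}. This does not bear on Problem~\ref{prob:rip}, since a certifier may reject any unusual input. Koiran and Zouzias \cite{KZ14} connected RIP to planted clique. Wang, Berthet and Plan \cite{WBP16} showed that certification with $\delta=o(1)$ is hard if planted dense subgraphs are hard to detect. Planted clique also underlies the hardness results for the closely related sparse PCA problem \cite{BR13,BB19}. Ding, Kunisky, Wein and Bandeira \cite{DKWB21} treated constant $\delta$ and Gaussian $\nu$. They proved a lower bound against low-degree polynomials which predicts that the time $N^{\tilde O(s^2/M)}$ achieved in \cite{KZ14} is optimal.

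Thus the known evidence against general algorithms starts from a conjecture much like the statement to be proved, namely that a small planted structure in a random matrix is hard to detect. Ding et al.\ note that worst-case assumptions such as $\mathsf P\ne\mathsf{NP}$ are not known to yield hardness of this sort, and that their own argument depends on Gaussianity.

\subsection{Our Contributions}

We show that certifying RIP at the optimal order of sparsity is as hard as two problems from learning theory and cryptography. One is learning sparse parities with noise (Theorem~\ref{thm:rip}). The other is a \emph{worst-case} lattice problem, bounded distance decoding with binary coefficients (Theorem~\ref{thm:lattice}). Both reductions apply to all polynomial-time certifiers and to every $\nu$ and $\delta$.

The method also applies to the refutation form of planted clique itself (Theorems~\ref{thm:clique} and~\ref{thm:lattice}).

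\begin{problem}[Clique certification]\label{prob:clique}
Given a graph on $N$ vertices, answer ``yes'' or ``no''. The answer must be ``no'' whenever the graph has a clique of size $k$. It must be ``yes'' with probability at least $1/2$ on $G(N,1/2)$.
\end{problem}

For $k=O(\log N)$ this amounts to certifying that a random graph is a Ramsey graph. To our knowledge, no reduction to Problem~\ref{prob:rip} or Problem~\ref{prob:clique} was previously known from noisy parities, from lattices, or from any worst-case problem believed to be hard.

Our conclusions are narrower in range than those of \cite{WBP16,DKWB21}. They cover $s\ge M/\Lambda^{1+o(1)}$, which contains the regime of optimal compressed sensing but is far from all of $s\gg\sqrt M$. They exclude polynomial time and do not recover the exponent $s^2/M$. The hard instances violate the upper inequality in the definition of RIP.

\subsection{Parity Forest Model and Hardness of RIP Certification}\label{sec:model}

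Suppose the entries in some $K\times s$ submatrix of $A$ have a constant positive mean. The normalized indicator $x$ of those $s$ columns then has $\|Ax\|^2\gtrsim sK$. This gives our starting point.

\medskip
\noindent\textbf{A certifier for $s\asymp M/\Lambda$ distinguishes a uniform binary matrix from one containing an all-ones submatrix with $K\gg\Lambda$ rows and $s$ columns.}
\medskip

We therefore want pseudorandom columns that are all ones on a hidden set of $K$ rows with probability $2^{-D}$, where $D\ll K$. Think of $D$ as the cost of this event in bits. A noisy parity check on $t+1$ hidden rows lowers their cost from $t+1$ to $t+\theta$ for some $\theta<1$. This saving is small, because the check is only well hidden when $t$ is large. More checks on the same rows would save more, but a reduction that does not know the rows has no evident way to add them.

We iterate instead. We plant many disjoint checks and generate each checked group from a shorter uniform word, in such a way that the zero word produces the zero group. These words are independent and uniform, so we can hide checks among them in turn. The savings multiply from one level to the next.

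\begin{definition}[Parity forest model]\label{def:forest}
Fix integers $P\ge t\ge2$ and $r\ge1$, an even integer $q\le P$, a number $\theta\in(0,1)$, and a distribution $\chi$ on $\ZZ_q$ with $\chi(0)\ge q^{-\theta}$. Put
\begin{equation}\label{eq:params}
K=(t+1)^r,\qquad c=1-\frac{\log(t+\theta)}{\log(t+1)},\qquad D=2K^{1-c}\log q,
\end{equation}
and let $M\ge PK^2$. Let $d_0=1$ and $d_{i+1}=\lceil(t+\theta)d_i\rceil$. Let $\mu_i$ be the law of
\[(u_1,\dots,u_t,\ u_1+\dots+u_t+e),\]
where the $u_j$ are uniform in $\ZZ_q^{d_i}$ and $e\sim\chi^{\otimes d_i}$, all independent. Since $\mu_i(0)\ge q^{-(t+\theta)d_i}\ge q^{-d_{i+1}}$, there is a probability distribution $\mu_i'$ with
\begin{equation}\label{eq:split}
\mu_i=q^{-d_{i+1}}\cdot(\text{point mass at }0)+(1-q^{-d_{i+1}})\,\mu_i'.
\end{equation}
\begin{itemize}
\item \emph{The forest.} Level $i\in\{0,\dots,r\}$ is an ordered list of $R_i=P(t+2)^{r-i}$ nodes. The nodes of level $i+1$ choose their children one after another. For each, the first $P+1$ nodes of level $i$ still without a parent are its \emph{candidates}. Its children are a uniformly random $t$-subset of the first $P$ candidates, followed by the last candidate.
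\item \emph{A column.} Each node of level $i$ receives a word in $\ZZ_q^{d_i}$, from the top down. Nodes without a parent receive independent uniform words. If a node of level $i+1$ has word $0$, so do all its children. Otherwise its children receive a fresh sample from $\mu_i'$. Each node of level $0$ outputs $1$ if its word is even and $0$ if it is odd. These $R_0$ bits are padded with independent uniform bits to length $M$.
\end{itemize}
Under $\PP$, draw one forest and then $N$ independent columns. Under $\QQ$, draw a uniform matrix in $\{0,1\}^{M\times N}$. A \emph{hidden set} is the set of level-$0$ descendants of a node of level $r$.
\end{definition}

The model is well defined. At every step at least $R_i-(t+1)(R_{i+1}-1)=R_{i+1}+t+1>P$ nodes of level $i$ have no parent, and $R_0\le PK^2\le M$. We record that
\begin{equation}\label{eq:c}
\frac{1-\theta}{(t+1)\ln(t+1)}\le c<\frac12 .
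\end{equation}
The next statement summarizes the argument. Its three parts are Lemma~\ref{lem:block}, Theorem~\ref{thm:pseudo} and Proposition~\ref{prop:cert}.

\begin{proposition}[Informal]
Fix $t,q,\chi$, and take $K$ slightly below $\Lambda^{1/(1-c)}$.
\begin{itemize}
\item[(1)] A sample from $\PP$ has a $K\times M$ all-ones submatrix with high probability.
\item[(2)] Distinguishing $\PP$ from $\QQ$ is as hard as learning one noisy parity of $t$ out of $P$ variables.
\item[(3)] A certifier for $s\gg M/K$ distinguishes $\PP$ from $\QQ$.
\end{itemize}
\end{proposition}

\subsection{Sparse Parities and Lattice Decoding}

For a $t$-subset $S\subseteq[P]$, let $\Par_S$ be the law of
\[\Big(a,\ \sum_{i\in S}a_i+e\Big)\in\ZZ_q^P\times\ZZ_q,\qquad a\text{ uniform},\quad e\sim\chi .\]
To \emph{learn} means to output $S$ from independent samples, with probability at least $2/3$, for every $S$. When $q=2$ and $\chi(1)=\eta$, this is the problem of learning $t$-sparse parities with noise rate $\eta$. The fastest algorithms known, such as Valiant's \cite{Val15}, take time $P^{\Omega(t)}$. We need only that the exponent is unbounded.

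\begin{conjecture}[Sparse parities]\label{conj}
For every $C$ there are $t\ge2$ and a rational $\eta\in(0,1/2)$ such that $t$-sparse parities with noise rate $\eta$ cannot be learned in time $O(P^C)$.
\end{conjecture}

Feldman, Gopalan, Khot and Ponnuswami \cite{FGKP09} reduced learning $t$-juntas under the uniform distribution to learning noisy parities of at most $t$ variables, with noise rates and overhead depending only on $t$. If Conjecture~\ref{conj} fails, then $t$-juntas can be learned in time $O_t(P^C)$ with $C$ independent of $t$. The presumed hardness of this task goes back to \cite{BFKL93}; see also \cite{MOS04}.

For an invertible matrix $B$, let $\lambda_1(B)=\min\{\|Bk\|:k\in\ZZ^n\setminus\{0\}\}$.

\begin{problem}[Binary bounded distance decoding]\label{prob:bdd}
Given an invertible rational $n\times n$ matrix $B$ and a rational vector $v$, with the promise that $\|v-Bx\|\le\lambda_1(B)/n$ for some $x\in\{0,1\}^n$, find $x$.
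\end{problem}

No randomness is assumed in $B$ or $v$. Decoding with bounded coefficients was introduced by Kirchner and Fouque \cite{KF15}. It is the worst-case counterpart of learning with errors (LWE) \cite{Reg09} with a binary secret. Their algorithm solves both problems in time $2^{O(n/\log\log n)}$. As far as we know, the order of this exponent has not been improved; see \cite{LV26} for recent work.

\paragraph{Organization.}
Section~\ref{sec:main} states the results. Section~\ref{sec:parity} gives the reduction from sparse parities, and Section~\ref{sec:lattice} gives the reduction from Problem~\ref{prob:bdd}.

\paragraph{Notation.}
We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $\TT=\RR/\ZZ$. A certifier must meet its specification for all sufficiently large input sizes. Its parameters $N(M)$ and $s(M)\le M$, or $k(N)$, are assumed computable in time linear in $M$ or $N$. Algorithms are randomized, and time counts bit operations. We describe reductions using exact real samples and probabilities. Each reduction makes $P^{O(1)}$ random choices, so implementing them to a sufficient polynomial precision changes its success probability by $o(1)$.

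\section{Main Results}\label{sec:main}

We begin with the two properties of the model in Definition~\ref{def:forest}.

\begin{lemma}\label{lem:block}
For every forest, there are $P$ hidden sets. They are disjoint and have size $K$. A column is all ones on a given hidden set with probability at least $2^{-D}$.
\end{lemma}

\begin{theorem}\label{thm:pseudo}
Suppose an algorithm with running time $T$ accepts a sample from $\QQ$ with probability at least $\epsilon$ more than a sample from $\PP$. Then, for every $t$-subset $S\subseteq[P]$, one can distinguish samples of $\Par_S$ from uniform samples with error at most $P^{-2}$, and recover $S$ with error at most $P^{-1}$. The algorithms do not depend on $S$ and take time $(MN/\epsilon)^{O(1)}T$, with an absolute constant in the exponent.
\end{theorem}

Either kind of certifier supplies such an algorithm.

\begin{proposition}\label{prop:cert}
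Let $P\to\infty$, and let $t,q,\theta,\chi,c$ be as in Definition~\ref{def:forest}, with $t,q=O(\log\log P)$. Suppose a certifier with running time $O(N^C)$ solves one of the following:
\begin{itemize}
\item[(a)] Problem~\ref{prob:rip} with $M=P^2$, $M<N\le M^C$, and $(M/s)^{1-c}\,t\log q=o(\Lambda)$;
\item[(b)] Problem~\ref{prob:clique} with $N=P^4$ and $k\,t\log q=o\big((\log N)^{1+c/2}\big)$.
\end{itemize}
Then, for large $P$, both tasks in Theorem~\ref{thm:pseudo} can be done in time $P^{C'}$, where $C'$ depends only on $C$ and $\nu$.
\end{proposition}

The point is that $C'$ does not depend on $t$. This leads to our main theorems.

\begin{theorem}[RIP certification]\label{thm:rip}
Assume Conjecture~\ref{conj}. For every $C$ there is $\gamma>0$ such that no algorithm solves Problem~\ref{prob:rip} in time $O(N^C)$ when
\[N/M\to\infty,\qquad N\le M^C,\qquad s\ge\frac{M}{(\log(N/M))^{1+\gamma}} .\]
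In particular, for these aspect ratios there is no polynomial-time certifier with $s\ge M/\Lambda^{1+o(1)}$.
\end{theorem}

\begin{theorem}[Clique certification]\label{thm:clique}
Assume Conjecture~\ref{conj}. For every $C$ there is $\gamma>0$ such that no algorithm solves Problem~\ref{prob:clique} in time $O(N^C)$ when $k\le(\log N)^{1+\gamma}$.
\end{theorem}

\begin{theorem}[Worst-case to average-case reduction]\label{thm:lattice}
Suppose a polynomial-time algorithm solves either Problem~\ref{prob:rip} with $M^{1+\Omega(1)}\le N\le M^{O(1)}$ and $s=\Omega(M/\log N)$, or Problem~\ref{prob:clique} with $k=O(\log N)$. Then every instance of Problem~\ref{prob:bdd} can be solved with probability $1-o(1)$ in time
\[2^{O\left(n(\log\log n)^3/\log n\right)}\]
times a polynomial in the input length.
\end{theorem}

The constants in $\Omega(M/\log N)$ and $O(\log N)$ are arbitrary.

\begin{remark}[Relation to planted clique]
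The planted clique conjecture implies the conclusion of Theorem~\ref{thm:clique}, for much larger $k$. We do not prove that conjecture from Conjecture~\ref{conj}, since our cliques are not planted uniformly. We use the freedom, particular to certification, to choose any planted distribution. This is the idea of computationally quiet planting \cite{BBKMW21}. Nagda and Raghavendra \cite{NR25} construct harder-to-detect distributions of graphs with large cliques, assuming the planted clique conjecture.
\end{remark}

\begin{remark}[Relation to codes and pseudorandomness]
The rate $((t+\theta)/(t+1))^r$ of the forest model is a noisy analogue of the rate of Elias's iterated product of parity checks \cite{Eli54}. The proof of Theorem~\ref{thm:pseudo} is a hybrid argument along a tree, in the manner of \cite{GGM86}. Hiding many sparse parity checks in a pseudorandom string is the basis of the pseudorandom codes of Christ and Gunn \cite{CG24}. What we add is the recursion on the latent words, and its use to produce large deviations that a certifier must notice.
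\end{remark}

\begin{remark}[Relation to general lattices]
Worst-case lattice problems have been reduced to other statistical tasks; see \cite{BRST21,BSV21,GVV22,BBTV25}. Our Lemma~\ref{lem:lwe} adapts the lossy-matrix argument of \cite{GKPV10}, which \cite{GVV22} applied to sparse secrets. The final step, which reduces a Gaussian modulo the dual lattice, follows \cite{Reg04,KF15}. Vardi \cite{Var26} obtains hardness for juntas of size slightly above $\log\log P$ from LWE with general secrets, whereas our forest needs $t$ slightly below $\log\log P$. This is why Theorem~\ref{thm:lattice} requires binary coefficients. We do not know how to remove that restriction.
\end{remark}

\section{Proof for the Reduction from Sparse Parities}\label{sec:parity}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Level $r$ has $P$ nodes, each node above level $0$ has $t+1$ children, and no node has two parents. This proves the first two claims. Since $t\ge2$,
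\[d_{i+1}+1\le(t+\theta)d_i+2\le(t+\theta)(d_i+1).\]
Hence $d_r\le2(t+\theta)^r=2K^{1-c}$. A node of level $r$ has word $0$ with probability $q^{-d_r}\ge2^{-D}$. In that case all its descendants have word $0$, so those at level $0$ output $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
We can sample $\mu_i'$ by drawing from $\mu_i$ and, if the result is $0$, discarding it with probability $q^{-d_{i+1}}/\mu_i(0)$. Each attempt is discarded with probability $q^{-d_{i+1}}\le1/2$. Also $d_i\le2K\le M$. So forests and columns can be sampled in time $M^{O(1)}$.

List the nodes of levels $1,\dots,r$ as $v_1,\dots,v_H$, lowest level first and in their given order within each level. Then $H\le R_0\le M$. Let $F_h$ be the part of the forest induced by level $0$ and $v_1,\dots,v_h$. Let $\PP_h$ be the law of $N$ independent columns generated from the random forest $F_h$ by the rule of Definition~\ref{def:forest}. Since $q$ is even, $\PP_0=\QQ$. Also $\PP_H=\PP$.

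Fix $h\ge1$, and let $v_h$ lie in level $i+1$. Its $P+1$ candidates are determined by $F_{h-1}$ and have no parent in $F_{h-1}$. Its children are specified by a uniform $t$-subset $S\subseteq[P]$ that is independent of $F_{h-1}$. In $F_h$ the node $v_h$ has no parent, so its word is uniform. By \eqref{eq:split}, the words of its children have joint law $\mu_i$, independently of the words of all other parentless nodes.

Thus, given $F_{h-1}$, a column of $\PP_h$ is generated exactly like a column of $\PP_{h-1}$ except for the words of the candidates. Read coordinate by coordinate, those words form $d_i$ independent vectors in $\ZZ_q^{P+1}$. These vectors are uniform under $\PP_{h-1}$ and have law $\Par_S$ under $\PP_h$.

Now suppose we are given samples that are either uniform or drawn from $\Par_S$ for a fixed unknown $S$. Apply one random permutation to the first $P$ coordinates of all samples, which makes $S$ uniform. Choose $h\in[H]$ uniformly and sample $F_{h-1}$. Generate $N$ columns from $F_{h-1}$, using $d_i$ fresh input samples per column for the words of the candidates. Run the given algorithm on the result. Its input has law $\PP_{h-1}$ in the uniform case and $\PP_h$ in the other case. The sum over $h$ telescopes, so the two acceptance probabilities differ by at least $\epsilon/H\ge\epsilon/M$.

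Repeat this test $O((M/\epsilon)^2\log P)$ times on the input, and equally often on uniform samples of our own. Declare the input non-uniform if the two acceptance frequencies differ by more than $\epsilon/(2M)$. By Hoeffding's inequality the error is at most $P^{-2}$.

Finally, replace the coordinate $a_j$ in each sample of $\Par_S$ by a fresh uniform element. The result has law $\Par_S$ if $j\notin S$, and is uniform if $j\in S$. Testing each $j$ recovers $S$ with error at most $P^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cert}(a)]
Let $X,X'$ be independent with law $\nu$, and put $b=\EE\max(X,X')=\frac12\EE|X-X'|$. Then $0<b\le1$ and $\EE\max(X,X')^2\le2$. Choose the least $r$ with $K=(t+1)^r\ge8M/(b^2s)$. Then $r\ge1$, and the hypothesis gives
\[D=2K^{1-c}\log q=O\big((M/s)^{1-c}\,t\log q\big)=o(\Lambda).\]
As $D\ge2$, we get $D\le\Lambda-1$ for large $P$. Since $c<1/2$, we also have $K\le D^2=O(\log^2P)$, so $PK^2\le M$. The forest model is therefore defined.

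Given $Y\in\{0,1\}^{M\times N}$, draw independent $X_{ij},X_{ij}'\sim\nu$ and set
\[A_{ij}=\begin{cases}\max(X_{ij},X'_{ij})&\text{if }Y_{ij}=1,\\ \min(X_{ij},X'_{ij})&\text{if }Y_{ij}=0.\end{cases}\]
If $Y\sim\QQ$, each $A_{ij}$ is a uniformly chosen one of $X_{ij},X'_{ij}$. So $A$ has i.i.d.\ entries from $\nu$, and the certifier accepts with probability at least $1/2$.

Let $Y\sim\PP$. Condition on the forest and fix a hidden set $I$. By Lemma~\ref{lem:block}, the number of columns that are all ones on $I$ is binomial with mean at least $N2^{-D}\ge2M$. By the Chernoff bound it is at least $M\ge s$, except with probability $e^{-M/4}$. Condition on such a $Y$, and let $J$ consist of $s$ of these columns.

The sum $\Sigma=\sum_{i\in I,j\in J}A_{ij}$ has mean $bsK$ and variance at most $2sK$. By Chebyshev's inequality, $\Sigma\ge bsK/2$ except with probability $8/(b^2sK)\le1/M$. For the $s$-sparse unit vector $x=\one_J/\sqrt s$, Cauchy--Schwarz on the rows in $I$ then gives
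\[\frac{\|Ax\|^2}{M}\ge\frac{\Sigma^2}{MsK}\ge\frac{b^2sK}{4M}\ge2>1+\delta .\]
So the certifier accepts with probability $o(1)$. Apply Theorem~\ref{thm:pseudo} with $\epsilon=1/4$.
\end{proof}

For cliques we use the model repeatedly. In a random graph, adding $K$ vertices to a clique shrinks its common neighborhood by a factor $2^{-K}$. We arrange for it to shrink by only $2^{-D}$, and we place the next forest inside that neighborhood.

\begin{proof}[Proof of Proposition~\ref{prop:cert}(b)]
Use the model with $M=P^2=\sqrt N$ rows and $N$ columns. Choose the largest $r$ with $K\le\frac12\sqrt{\log N}$. For large $P$ we have $r\ge1$, $PK^2\le M$ and $2\le D\le\frac14\log N$. Put $\ell=\lfloor(\log N)/(4D)\rfloor$. Since $K\ge\sqrt{\log N}/(2(t+1))$, for large $P$,
\begin{equation}\label{eq:clique}
\ell K\ge\frac{K\log N}{8D}=\frac{K^c\log N}{16\log q}\ge\frac{(\log N)^{1+c/2}}{32(t+1)\log q}\ge k .
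\end{equation}

Split the vertices into parts $V_1,\dots,V_\ell$, each of size at least $\lfloor N/\ell\rfloor$. For $0\le h\le\ell$ define a random graph $\Gamma_h$ as follows. Decide all pairs inside a part by fair coins. Then perform stages $j=1,\dots,h$:
\begin{itemize}
\item[(i)] Let $W_j$ be the first $M$ vertices of $V_j$ that are adjacent to all of $I_1\cup\dots\cup I_{j-1}$.
\item[(ii)] Draw a fresh forest and identify the $M$ rows with $W_j$. For each vertex in $V_{j+1}\cup\dots\cup V_\ell$, let an independent column decide its edges to $W_j$.
\item[(iii)] Let $I_j\subseteq W_j$ be the first hidden set of this forest that is a clique.
\end{itemize}
If $W_j$ or $I_j$ does not exist, stop performing stages. At the end, decide all remaining pairs by fair coins. Thus $\Gamma_0$ is $G(N,1/2)$.

We claim that all stages of $\Gamma_\ell$ succeed with probability $1-o(1)$. Suppose stages $1,\dots,j-1$ succeeded. This event and the sets $I_1,\dots,I_{j-1}$ are determined by the earlier forests and the edges within $V_1\cup\dots\cup V_{j-1}$. Condition on these. By Lemma~\ref{lem:block}, the vertices of $V_j$ are independently adjacent to all of $I_1\cup\dots\cup I_{j-1}$, each with probability at least $2^{-\ell D}\ge N^{-1/4}$. The expected number of such vertices is at least $2M$, so $W_j$ exists except with probability $e^{-M/4}$.

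The edges inside $V_j$ are independent of the earlier stages, of $W_j$ and of the new forest. Each of the $P$ disjoint hidden sets is therefore a clique independently, with probability at least $2^{-K^2/2}\ge N^{-1/8}$. So $I_j$ exists except with probability $\exp(-N^{1/8})$. A union bound over $j\le\ell\le\log N$ proves the claim.

When all stages succeed, $I_1\cup\dots\cup I_\ell$ is a clique, and by \eqref{eq:clique} it has size at least $k$. Hence the certifier accepts $\Gamma_0$ with probability at least $1/2$ and $\Gamma_\ell$ with probability $o(1)$.

Given $Y\in\{0,1\}^{M\times N}$, choose $h\in[\ell]$ uniformly. Decide the pairs inside the parts and perform stages $1,\dots,h-1$ with forests of our own. If they succeed and $W_h$ exists, use distinct columns of $Y$ in step (ii) of stage $h$. Decide the remaining pairs by fair coins and run the certifier. We never need to know $I_h$. The graph has law $\Gamma_{h-1}$ if $Y\sim\QQ$, and law $\Gamma_h$ if $Y\sim\PP$. So Theorem~\ref{thm:pseudo} applies with $\epsilon=1/(4\ell)$.
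\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rip} and~\ref{thm:clique}]
Given $C$, let $C'$ be as in Proposition~\ref{prop:cert}. Take $t$ and $\eta$ from Conjecture~\ref{conj} for the exponent $C'$. Put $q=2$, $\chi(1)=\eta$ and $\theta=\log\frac1{1-\eta}\in(0,1)$. Let $c>0$ be given by \eqref{eq:params}, and set $\gamma=c/3$.

If $M/s\le\Lambda^{1+\gamma}$ and $\Lambda\to\infty$, then $(M/s)^{1-c}=o(\Lambda)$, because $(1+\gamma)(1-c)<1$. If $k\le(\log N)^{1+\gamma}$, then $k=o((\log N)^{1+c/2})$. In either case, a certifier running in time $O(N^C)$ would let us learn $S$ in time $P^{C'}$ for all large $P$. This contradicts the choice of $t$ and $\eta$.
\end{proof}

\section{Proof for the Reduction from Lattice Decoding}\label{sec:lattice}

Throughout this section, assume a certifier as in Theorem~\ref{thm:lattice}. For large $n$, set
\[t=\Big\lfloor\frac{\ln n}{12(\ln\ln n)^2}\Big\rfloor,\qquad q=36t,\qquad P=\big\lceil100\,t^2(t+1)^{n/t}\big\rceil,\qquad\alpha=\frac1{(t+1)q}.\]
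Then $\log P=\Theta(n(\log\log n)^3/\log n)$, so our goal is running time $P^{O(1)}$. We first move sparse parities to the torus, then solve LWE with a binary secret, and finally solve Problem~\ref{prob:bdd}.

\begin{lemma}\label{lem:torus}
Let $\sH_1$ be the following source of samples. Draw a uniform $t$-subset $S\subseteq[P]$ once. In each sample $(y_0,\dots,y_P)\in\TT^{P+1}$, the coordinates $y_1,\dots,y_P$ are uniform, and $y_0=\sum_{i\in S}y_i+e$ with independent $e\sim\sN(0,q^{-2})$. There is a test $\sD$, running in time $P^{O(1)}$, that accepts $\sH_1$ with probability at least $0.99$ and uniform samples with probability at most $0.01$.
\end{lemma}

\begin{proof}
Round each $qy_i$ to the nearest integer $a_i\in\ZZ_q$. Uniform samples remain uniform. Under $\sH_1$, the rounding errors $f_i=qy_i-a_i$ for $i\ge1$ are independent, uniform on $[-\frac12,\frac12)$, and independent of $a_1,\dots,a_P$. So $(a_1,\dots,a_P,a_0)$ has law $\Par_S$, where $\chi$ is the law modulo $q$ of the integer nearest to
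\[\xi=\sum_{i\in S}f_i+qe .\]
This law does not depend on $S$, and its probabilities can be estimated to any inverse polynomial accuracy by sampling. The variance of $\xi$ is $t/12+1\le t$. Its density is even and log-concave, hence nonincreasing on $[0,\infty)$. By Chebyshev's inequality,
\[\chi(0)\ge\Pr[|\xi|<\tfrac12]\ge\frac{\Pr[|\xi|\le2\sqrt t]}{4\sqrt t}\ge\frac3{16\sqrt t}\ge q^{-1/2}.\]
We may therefore take $\theta=1/2$. By \eqref{eq:c}, $c\ge(6-o(1))\ln\ln n/\ln n$. Since $\ln\log P=(1-o(1))\ln n$, we have $t,q=O(\log\log P)$ and
\[(\log P)^{c/2}\ge(\ln n)^{3-o(1)}=\omega(t\log q).\]
For an RIP certifier with $M=P^2$, we have $\Lambda=\Theta(\log P)$ and $M/s=O(\Lambda)$, so condition (a) of Proposition~\ref{prop:cert} holds. For a clique certifier with $N=P^4$, we have $k=O(\log N)$, so condition (b) holds. The proposition gives $\sD$.
\end{proof}

The next lemma says that one $t$-term relation among $P$ random binary vectors is almost invisible, even to an unbounded observer.

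\begin{lemma}\label{lem:plant}
Let $x_1,\dots,x_P$ be independent and uniform in $\{0,1\}^n$. Define $x_0$ either as $\sum_{i\in S}x_i$ for a uniform $t$-subset $S$, or as an independent vector with i.i.d.\ $\Bin(t,1/2)$ coordinates. The two laws of $(x_0,\dots,x_P)$ are within total variation distance $0.06$.
\end{lemma}

\begin{proof}
Let $\beta_j$ be the mass function of $\Bin(j,1/2)$. The likelihood ratio of the first law to the second is
\[L=\EE_S\prod_{m=1}^n\frac{\one\{x_{0,m}=\sum_{i\in S}x_{i,m}\}}{\beta_t(x_{0,m})}.\]
Expand $\EE L^2$ under the second law, using independent sets $S,S'$. If $|S\cap S'|=j$, each of the $n$ coordinates contributes the factor
\[\kappa_j=\sum_{u,w}\frac{\beta_j(u)\beta_{t-j}(w)^2}{\beta_t(u+w)}=\sum_{w=0}^{t-j}\beta_{t-j}(w)\sum_{u=0}^j\frac{\binom ju\binom{t-j}w}{\binom t{u+w}} .\]
Substitute $\binom th^{-1}=(t+1)\int_0^1p^h(1-p)^{t-h}\,dp$ and sum over $u$ by the binomial theorem. The inner sum becomes
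\[(t+1)\binom{t-j}w\int_0^1p^w(1-p)^{t-j-w}\,dp=\frac{t+1}{t+1-j}.\]
So $\kappa_j=(t+1)/(t+1-j)$. Its logarithm is convex in $j$, and comparing with the endpoints $j=0$ and $j=t$ gives $\kappa_j\le(t+1)^{j/t}$. Also $\Pr[|S\cap S'|=j]\le\binom tj(t/P)^j\le(t^2/P)^j$. Therefore
\[\EE L^2\le\sum_{j\ge0}\Big(\frac{t^2(t+1)^{n/t}}P\Big)^j\le\frac{100}{99}.\]
The total variation distance is at most $\frac12\sqrt{\EE L^2-1}<0.06$.
\end{proof}

For $x\in\ZZ^n$, let $\LWE(x)$ be the law of $(a,\la a,x\ra+e)\in\TT^n\times\TT$, where $a$ is uniform and $e\sim\sN(0,\alpha^2)$ is independent of $a$.

\begin{lemma}\label{lem:lwe}
There is an algorithm running in time $P^{O(1)}$ that, for every $x\in\{0,1\}^n$, recovers $x$ from samples of $\LWE(x)$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Put $\sigma^2=(t+1)\alpha^2$. Given $x_0,\dots,x_P$, consider samples $(y_0,\dots,y_P)$ with $y_i=\la a,x_i\ra+e_i$. Here each sample uses a fresh uniform $a\in\TT^n$ and fresh independent $e_i\sim\sN(0,\sigma^2)$. Call this source $\sH_2$ when the $x_i$ are drawn once from the first law in Lemma~\ref{lem:plant}, and $\sH_3$ when they are drawn from the second. Let $\sH_4$ be the uniform source, and let $p_j$ be the probability that $\sD$ accepts $\sH_j$. Lemma~\ref{lem:torus} gives $p_1-p_4\ge0.98$, and Lemma~\ref{lem:plant} gives $|p_2-p_3|\le0.06$. Hence
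\begin{equation}\label{eq:gap}
(p_1-p_2)+(p_3-p_4)\ge0.9 .
\end{equation}

\emph{Step 1: many random secrets.} Suppose we receive samples $(a,z_0,\dots,z_P)$ of one of two kinds. Either they are uniform, or they are \emph{structured}, meaning that $z_i=\la a,x_i'\ra+e_i$ with independent $e_i\sim\sN(0,\alpha^2)$, for independent uniform secrets $x_i'\in\{0,1\}^n$ drawn once. We give two transformations.

For the first, draw $S$ once and let $V$ be the $(P+1)\times P$ integer matrix with
\[V(z_1,\dots,z_P)=\Big(\sum_{i\in S}z_i,\ z_1,\dots,z_P\Big).\]
The matrix $V^\top V=I+\one_S\one_S^\top$ has norm $t+1$, so $\sigma^2I-\alpha^2VV^\top$ is positive semidefinite. For each sample, output
\[y=V(z_1,\dots,z_P)+f,\qquad f\sim\sN(0,\sigma^2I-\alpha^2VV^\top).\]
On structured input the total noise has covariance $\sigma^2I$, so the output is $\sH_2$. On uniform input, $(y_1,\dots,y_P)$ is uniform and independent of $f$, and $y_0-\sum_{i\in S}y_i=\la w,f\ra$ for $w=(1,-\one_S)$. Since $V^\top w=0$, this Gaussian has variance $(t+1)\sigma^2=q^{-2}$. So the output is $\sH_1$.

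For the second, draw $x''$ once with i.i.d.\ $\Bin(t-1,1/2)$ coordinates. In each sample, add $\la a,x''\ra$ to $z_0$, add independent $\sN(0,\sigma^2-\alpha^2)$ noise to every $z_i$, and discard $a$. This maps structured input to $\sH_3$ and uniform input to $\sH_4$.

Choose one of the two transformations by a fair coin and run $\sD$, negating its answer if the first was chosen. Structured input is accepted with probability $(1-p_2+p_3)/2$, and uniform input with probability $(1-p_1+p_4)/2$. By \eqref{eq:gap}, the difference is at least $0.45$.

\emph{Step 2: one arbitrary secret.} Given samples $(a,z)$, choose $h\in\{0,\dots,P\}$ uniformly and put $z_h=z$. Generate $z_i$ for $i<h$ from random secrets of our own, and take $z_i$ uniform for $i>h$. By telescoping, Step 1 distinguishes $\LWE(x)$ for uniform $x\in\{0,1\}^n$ from uniform samples, with advantage at least $0.45/(P+1)$.

To handle a fixed $x$, draw a uniform $u\in\{0,1\}^n$ once. Replace each $(a,z)$ by $(a',z+\la a',u\ra)$, where $a'_m=(1-2u_m)a_m$. This preserves the uniform distribution and maps $\LWE(x)$ to $\LWE(x\oplus u)$. So the same advantage holds for every $x$. Repetition, as in the proof of Theorem~\ref{thm:pseudo}, reduces the error to $P^{-2}$.

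\emph{Step 3: recovery.} Replace $a_m$ in each sample by a fresh uniform element of $\TT$. This preserves $\LWE(x)$ if $x_m=0$, and makes the samples uniform if $x_m=1$. Testing each $m\in[n]$ recovers $x$ with error at most $nP^{-2}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Write $v=Bx+\rho$. We will try $P^{O(1)}$ guesses for two unknown scalars, and return the candidate $\hat x$ that minimizes $\|v-B\hat x\|$. Since $Bx$ is the unique closest lattice vector, it suffices that one guess produces $x$.

The LLL algorithm \cite{LLL82} approximates $\lambda_1(B)$ within a factor $2^n$ in polynomial time. After trying $O(n)$ rescalings, we may assume $1\le\lambda_1(B)\le2$. Then $\tau:=n\|\rho\|^2\le4/n=o(\alpha^2)$. Assume for now that $\tau$ is known.

Draw independent $g\sim\sN(0,nI_n)$ and $e'\sim\sN(0,\alpha^2-\tau)$, and output
\[a=B^\top g\bmod1,\qquad z=\la v,g\ra+e'\bmod1 .\]
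Then $z=\la a,x\ra+e$ in $\TT$, where $e=\la\rho,g\ra+e'\sim\sN(0,\alpha^2)$. We show that $a$ is nearly uniform and nearly independent of $e\bmod1$.

The Fourier coefficient of $(a,e\bmod1)$ at $(k,l)\in\ZZ^n\times\ZZ$ is
\[\exp\Big(-2\pi^2\big(n\|Bk+l\rho\|^2+l^2(\alpha^2-\tau)\big)\Big)\le\exp\big(-\pi^2n\|Bk\|^2-\pi^2l^2\alpha^2\big).\]
The inequality uses $\|Bk+l\rho\|^2\ge\frac12\|Bk\|^2-l^2\|\rho\|^2$ and $\tau\le\alpha^2/4$. The ideal law, in which $a$ is uniform and independent of $e$, has the same coefficients for $k=0$ and zero coefficients for $k\ne0$. So the total variation distance between the two laws is at most the sum of the above bound over $k\ne0$ and all $l$.

Open balls of radius $1/2$ about lattice points are disjoint. For each integer $j\ge1$, at most $(2j+3)^n\le5^{jn}$ lattice points therefore have norm in $[j,j+1)$. For large $n$, the distance is thus at most
\[\sum_{j\ge1}5^{jn}\exp(-\pi^2nj^2)\sum_{l\in\ZZ}\exp(-\pi^2l^2\alpha^2)\le2\exp(-8n)\,(1+1/\alpha)\le\exp(-7n).\]
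Lemma~\ref{lem:lwe} uses $P^{O(1)}=2^{o(n)}$ samples. It therefore recovers $x$ from ours with probability $1-o(1)$.

It remains to guess $\tau$. We try all values in a grid of spacing $\Delta$ in $[0,4/n]$. For the nearest one, the law of each $e'$ changes by $O(\Delta/\alpha^2)$ in total variation. Taking $\Delta=P^{-C}$ for a large enough constant $C$ makes the total change $o(1)$. The overall running time is $P^{O(1)}$ times a polynomial in the input length.
\end{proof}

\end{document}
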